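\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\EP}{\mathbf E_{\mathbf P}}
\newcommand{\EQ}{\mathbf E_{\mathbf Q}}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\sh}{\mathsf h}
\newcommand{\one}{\mathbf 1}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Bin}{\operatorname{Bin}}

\title{\textsc{Iterated Cut Trees, Entropy, and the Attraction to the Uniform Tree}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

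\begin{abstract}
We iterate the map that sends a finite tree to its cut tree. Starting from any tree with $n$ vertices, polylogarithmically many iterations produce the shape of a uniform labelled tree up to an error $1/n$ in total variation, and order $\log n$ iterations can be necessary. The iterates therefore rescale to the Brownian continuum random tree. Local statistics converge in a number of steps that does not depend on $n$, and the critical Poisson Galton--Watson tree conditioned to survive is the unique and globally attractive fixed point among infinite local limits of finite trees. Both results come from an entropy inequality for the traces in the reconstruction problem.
\end{abstract}

\section{Introduction}

Remove the vertices of a finite tree one at a time, in uniform random order. The tree falls apart, and the genealogy of its pieces is a new tree on the same vertex set, called the \emph{cut tree}. We study what happens when this operation is repeated.

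The cut tree is best known for the laws that it preserves. Bertoin and Miermont \cite{BM} showed that the genealogy of the Aldous--Pitman fragmentation \cite{AP} of the Brownian continuum random tree (CRT) is again a Brownian CRT. Similar identities hold for stable trees \cite{Di}, for inhomogeneous continuum random trees \cite{BW} and, along one lineage, for L\'evy trees \cite{AD}. They have an exact discrete counterpart: the cut tree of a uniform labelled tree, or \emph{Cayley tree}, is a Cayley tree (\cite{BW}, following \cite{ABH}).

The reverse operation was studied in \cite{BrWa} and \cite{ADG}, and then for inhomogeneous trees by Broutin, He and Wang \cite{BHW}. A tree can be rebuilt from its cut tree and some extra points, called \emph{traces} in \cite{BHW}. For the trees in these three papers, the traces are conditionally independent and distributed according to mass.

The identities and reconstructions above concern trees whose law is already a fixed point. Addario-Berry, Dieuleveut and Goldschmidt \cite[Section 1.4]{ADG} asked for uniqueness and attraction results for the fixed points of cut-tree operations, in the spirit of the theorem of Albenque and Goldschmidt \cite{AG} for a gluing operation. For real trees cut according to length, scaling is an obstruction to global attraction. Multiplying the distances by $a$ divides those of the cut tree by $a$, so multiples of the CRT form orbits of period two. The discrete operation has no such symmetry.

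We answer the question for the discrete operation, with no assumption on the initial tree. For a fixed number $n$ of vertices the iterates form a finite Markov chain, so the substance lies in the dependence on $n$. We prove that every tree acquires the shape of a Cayley tree after $(\log n)^{O(1)}$ iterations, and its local statistics after $O(1)$ iterations. The second fact gives a unique, globally attractive fixed point for infinite trees. Both follow from a quantitative converse to the uniformity of the traces: a randomly labelled tree whose traces are nearly uniform must be nearly a Cayley tree.

Convergence to equilibrium is known for other dynamics on trees, such as root growth with re-grafting \cite{EPW} and the Aldous chain on cladograms \cite{FT}, which move one subtree at a time. Attractors of Horton pruning among Galton--Watson laws are studied in \cite{KZ}. One step of the cut-tree chain rearranges the tree at all scales, and we know of no earlier bound on its mixing time. Our proof follows the scheme of the martingale method of Lu and Yau \cite{LY}, in a form close to its use for spin systems on trees in \cite{MSW}: each increment of entropy is bounded by a dissipation term plus a small multiple of the total entropy. It also uses Pitman's description of the fragments of a Cayley tree \cite{Pi} and an inequality of Cryan, Guo and Mousa \cite{CGM}.

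\medskip
\noindent\textbf{Plan of the paper.} Section~\ref{sec:prelim} introduces cut trees, traces and our notation for entropy. The results are stated and discussed in Section~\ref{sec:main}. Section~\ref{sec:cayley} contains two estimates on Cayley trees. We prove the entropy inequality in Section~\ref{sec:proof} and deduce the convergence theorems in Section~\ref{sec:iter}.

\section{Cayley trees, cut trees and relative entropy}
\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. Unless stated otherwise, $c$ and $C$ are positive universal constants that may change from line to line.

\subsection{Cut trees and traces}
\label{sec:cut}

We use the construction of \cite{BW} and \cite[Section 3.1]{BHW}, with equal weights. Remove the vertices of a finite tree $t$ at independent exponential times of mean $1$. The \emph{blocks} at time $s$ are the connected components of what remains. The root of $\Cut(t)$ is the first vertex removed, and the subtrees above it are the cut trees of the blocks that its removal creates.

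Equivalently, $u$ is an ancestor of $v$ (possibly $u=v$) if it is the first vertex removed on the path from $u$ to $v$. The descendants of $v$ form the block $B_v$ that contains $v$ just before its removal. The parent of $v$ is the last vertex removed among those outside $B_v$ and adjacent to it. When we iterate, we forget the root and use fresh removal times.

In each subtree of $\Cut(t)$ above $v$, exactly one vertex is adjacent to $v$ in $t$. These vertices are the \emph{traces} of $v$. Conversely, let $\mathfrak c$ be a rooted tree, and let $\mathfrak c_v$ be the subtree formed by the descendants of $v$. Each of the $\prod_{v\ne \mathrm{root}}|\mathfrak c_v|$ choices of traces gives a different tree, and the cut tree of each equals $\mathfrak c$ with probability $\prod_v|\mathfrak c_v|^{-1}$. Hence the cut tree of a Cayley tree is a uniform rooted tree, and given the cut tree the traces are independent and uniform.

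\subsection{Relative entropy}

Let $T$ be a random tree on $[m]$. We call it \emph{exchangeable} if its law is invariant under relabelling. We use two probability measures: under $\bP$ the tree $T$ has the law being studied, and under $\bQ$ it is uniform. All other random variables are generated from $T$ by the same mechanism under both measures.

Let $\cH(X)$ be the relative entropy of the law of $X$ under $\bP$ with respect to its law under $\bQ$. Put $\cH(X\mid Y)=\cH(X,Y)-\cH(Y)$, which is the $\bP$-average of the relative entropies of the conditional laws. We use the following standard facts.
\begin{itemize}
\item[(E1)] $\cH(X)\le \cH(X,Y)\le \cH(T)$.
\item[(E2)] If $X$ and $Z$ are independent given $Y$ under $\bQ$, then $\cH(X\mid Y)\le \cH(X\mid Y,Z)$.
\item[(E3)] If $Z$ is a real function of $(X,Y)$, then $\EP Z\le \cH(X\mid Y)+\EP\log \EQ[e^Z\mid Y]$.
\end{itemize}
For measures $a,b$ on a finite set, let $|a|$ be the total mass and let $\sh(a,b)=\sum_j(\sqrt{a_j}-\sqrt{b_j})^2$. Then $\sqrt{\sh}$ is a metric, and $\sh(a,b)$ is at most $\|a-b\|_1$ and at most $\sum_j(a_j-b_j)^2/b_j$. The function $\sh$ is homogeneous and subadditive in the pair $(a,b)$, and on probability measures it is bounded by the relative entropy. Summing over the values of $(X,Y)$ gives:
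\begin{itemize}
\item[(E4)] If $\mu$ is a measure determined by $(X,Y)$ and $|\mu|\le z$, then $\sh\big(\EP\mu,\EP\EQ[\mu\mid Y]\big)\le z\,\cH(X\mid Y)$.
\end{itemize}
Finally, set $\phi(x)=x\log x-x+1$. We have
\begin{equation}\label{eq:phi}
\frac{(x-1)^2}{2\max(x,1)}\le \phi(x)\le (x-1)^2,\qquad \phi(x)\le C(1+\log_+x)(\sqrt x-1)^2 .
\end{equation}

\subsection{Deleting edges}

The cut tree is defined by removing vertices, but deleting edges will be a useful comparison. Let $X_w$ be the forest on $[m]$ obtained by deleting each edge of $T$ independently with probability $w$. With $e$ a uniform edge of $T$, set
\[
D'=(m-1)\,\cH(T\mid T-e).
\]

\begin{lem}\label{lem:cgm}
For $w\in[0,1]$ we have $\cH(T\mid X_w)\le wD'$. In particular $\cH(T)\le D'$.
\end{lem}

\begin{proof}
Let $B$ be a random basis of a matroid of rank at least $2$, with the uniform basis as reference, and let $B_i$ be a uniform subset of $B$ of size $i$. It is proved in \cite[Section 4]{CGM} that $\cH(B_2)\ge 2\cH(B_1)$. Applying this to the contraction by $B_{i-1}$ shows that $i\mapsto \cH(B_i)$ is convex. For spanning trees of the complete graph, it follows that deleting $j$ random edges loses at most $jD'/(m-1)$ of entropy. Now average over $j\sim\Bin(m-1,w)$.
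\end{proof}

Let $x_1,\dots,x_J$ be the sizes of the components of $X=X_w$, and put $x(A)=\sum_{i\in A}x_i$. A forest on $m$ vertices with these component sizes lies in exactly $m^{J-2}\prod_i x_i$ trees (see \cite{Pi}). Given a partition $\mathcal B$ of $[J]$, we apply this formula within each class and then between the classes, and obtain
\begin{equation}\label{eq:glue}
\bQ\big(\text{each class of $\mathcal B$ induces a subtree of }T\mid X\big)=\prod_{B\in\mathcal B}\Big(\frac{x(B)}m\Big)^{|B|-1}.
\end{equation}
We also write
\[
\Phi_X(y,j)=\sum_{A\subseteq[J]:\,x(A)=j}y^{|A|}(1-y)^{J-|A|}.
\]
This is the probability that $\sum_i x_i\xi_i=j$ for independent Bernoulli variables $\xi_i$ of mean $y$.

In a uniform rooted tree on $[m]$, a uniform vertex has depth at least $h<m$ with probability $\prod_{i=1}^h(1-i/m)$ \cite{MM}. A union bound gives
\begin{equation}\label{eq:height}
\bQ(\text{height}\ge h)\le m\,e^{-h^2/(2m)}.
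\end{equation}

\section{Main results on iterated cut trees}
\label{sec:main}

\subsection{The information carried by the traces}

Let $T$ be an exchangeable tree on $[n]$ and $\cC=\Cut(T)$. Let $\tilde T$ be rebuilt from $\cC$ with independent uniform traces, which is the discrete form of the resampling in \cite{BHW}. By Section~\ref{sec:cut}, the relative entropy of the law of $(\cC,T)$ with respect to that of $(\cC,\tilde T)$ equals $\cH(T\mid\cC)=\cH(T)-\cH(\cC)$. So the error made by resampling the traces is exactly the entropy lost in one iteration.

\begin{thm}[Entropy of the traces]\label{thm:ent}
There are universal constants $c,\kappa>0$ such that, for every $n$ and every exchangeable tree $T$ on $[n]$ with $\cH(T)>0$,
\[
\cH(T)-\cH(\cC)\ \ge\ \frac{c\,\cH(T)}{\log^{\kappa}\big(e+n/\cH(T)\big)}.
\]
\end{thm}

In particular, if uniform resampling of the traces makes an error $o(\log^{-\kappa}n)$ in entropy, then $T$ is within $o(1)$ of a Cayley tree in total variation.

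\subsection{Convergence to the Brownian CRT}

The \emph{shape} of a tree is its isomorphism class. Put $\gamma=1/(\kappa+1)$.

\begin{thm}[Global attraction]\label{thm:global}
Let $t$ be any tree with $n\ge2$ vertices and degrees $(d_v)$. Let $T_0$ be a uniform labelling of $t$, and let $T_N=\Cut^N(T_0)$.
\begin{enumerate}
\item[(i)] For all $N\ge0$,
\[
\cH(T_N)\le C\Big(n+\sum_v d_v\log d_v\Big)\exp(-cN^\gamma).
\]
\item[(ii)] If $N\ge C(\log n)^{\kappa+1}$, the shape of $\Cut^N(t)$ is within $1/n$ in total variation of the shape of a Cayley tree. Hence, along any sequence of such $t$ and $N$ with $n\to\infty$, the tree $n^{-1/2}\Cut^N(t)$ with its uniform measure converges in law to the Brownian CRT for the Gromov--Hausdorff--Prokhorov topology.
\item[(iii)] Let $t$ be the star, fix $\epsilon>0$ and let $n\to\infty$. If $N\le(1-\epsilon)\log n$, the total variation distance in (ii) tends to $1$. If $1\le N\le(\frac12-\epsilon)\log n$, the diameter of $n^{-1/2}\Cut^N(t)$ tends to infinity in probability.
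\end{enumerate}
\end{thm}

\subsection{The fixed point for infinite trees}

Let $\mathsf G$ be the tree obtained by attaching independent Poisson$(1)$ Galton--Watson trees to the vertices of a half-line, pointed at the start of the half-line. It is the local limit of Cayley trees seen from a uniform vertex \cite{Gr}.

Let $\mathcal L$ be the class of laws of infinite, locally finite pointed trees that are local limits of finite random trees seen from a uniform vertex. Such a tree is unimodular with mean degree at most $2$, so it has at most two ends \cite[Theorems 6.1 and 6.2]{AL}. All its blocks are therefore finite at every positive time. The description of parents in Section~\ref{sec:cut} then defines its cut tree, which we point at the same vertex.

Fix $r\ge1$ and a finite pointed tree $\tau$. Let $f(t)$ be the proportion of vertices of $t$ whose ball of radius $r$ is isomorphic to $\tau$. Let $f_\infty$ be the probability that the base point of $\mathsf G$ has this property.

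\begin{thm}[Local attraction]\label{thm:local}
For every $\epsilon>0$ there are $N_0$ and $n_0$, depending only on $\epsilon,r,\tau$, such that
\begin{equation}\label{eq:local}
\E\big|f(\Cut^N(t))-f_\infty\big|\le\epsilon
\end{equation}
for all $N\ge N_0$ and all trees $t$ with at least $n_0$ vertices. Moreover, $\Cut$ maps $\mathcal L$ to itself, the law of $\mathsf G$ is its only fixed point in $\mathcal L$, and the iterates of every element of $\mathcal L$ converge locally to this law.
\end{thm}

\subsection{Discussion}

\noindent\textbf{The exponent.} Our value of $\kappa$ is large, and we have not tried to optimise it. We expect the mixing time of the shape to be of order $\log n$, but we do not prove this.

\medskip
\noindent\textbf{Labels and weights.} Exchangeability lets us describe a cut by the sizes of the pieces alone. Our results say nothing about the mixing of a prescribed labelling, or about the unequal removal rates that lead to inhomogeneous trees in \cite{BW,BHW}.

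\medskip
\noindent\textbf{Iterating the reconstruction.} Rebuilding a tree from traces lowers each degree by at most one. Started from a star, iterated reconstruction therefore needs at least $(1-o(1))n$ steps to resemble a Cayley tree. Fast convergence from every tree is specific to the cutting direction.

\section{Further properties of Cayley trees}
\label{sec:cayley}

The two estimates of this section concern the law of a Cayley tree given the forest $X_w$. Only $\bQ$ is involved.

\subsection{A local limit theorem given the fragments}

\begin{lem}\label{lem:llt}
Let $\Lambda$ exceed a universal constant, let $\Lambda^{13}\le m\le e^\Lambda$, and put $w=\Lambda^6/\sqrt m$ and $X=X_w$. With $\bQ$-probability at least $1-e^{-5\Lambda}$, for all integers $j\in[m/\Lambda,m/2]$ and $y=j/m$,
\[
\bigg|\frac{\Phi_X(y,j)}{w\Pr(\Bin(m,y)=j)}-1\bigg|\le\frac1\Lambda .
\]
\end{lem}

\begin{proof}
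Put $a=\Lambda^2/w^2$. We first show that, with the stated probability,
\begin{equation}\label{eq:good}
\max_i x_i\le a,\qquad \sum_i x_i^2=\big(1+O(\Lambda^{-2})\big)\frac m{w^2},\qquad \inf_{1/a\le t\le\pi}\sum_i(1-\cos tx_i)\ge c\Lambda^8 .
\end{equation}
Realise $T$ as a Poisson$(1)$ Galton--Watson tree conditioned to have $m$ vertices, an event of probability at least $cm^{-3/2}$. Before conditioning, explore the components of $X$ one after another, starting from the root. Their sizes are an initial segment of an i.i.d.\ sequence with the Borel law
\[
b(x)=e^{-(1-w)x}\frac{((1-w)x)^{x-1}}{x!},\qquad cx^{-3/2}e^{-w^2x}\le b(x)\le Cx^{-3/2}e^{-w^2x/2},
\]
whose second moment is $w^{-3}$. Under $\bQ$ we have $J-1\sim\Bin(m-1,w)$, and $mw\ge\Lambda^{12}$. So $|J/(mw)-1|\le\Lambda^{-2}$ outside an event of probability $Ce^{-c\Lambda^8}$. Fix an integer $J$ in this range, and consider the first $J$ terms of the i.i.d.\ sequence.

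The first condition in \eqref{eq:good} fails with probability at most $Cme^{-\Lambda^2/2}$. For the second, truncation at $a$ changes the second moment by a factor $1+O(e^{-\Lambda^2/4})$. The variables $(x_i/a)^2\one_{\{x_i\le a\}}$ lie in $[0,1]$, and their sum has mean of order $\Lambda^8$. By Chernoff's bound, a relative deviation of $\Lambda^{-2}$ has probability at most $2e^{-c\Lambda^4}$.

For the third condition we use $\sum_{x=1}^q(1-\cos tx)\ge cq\min(1,q^2t^2)$ for $0\le t\le\pi$, and $b(x)\ge cw^3$ for $x\le w^{-2}$. For each $t\in[1/a,\pi]$ the sum has mean at least $cJw\Lambda^{-4}\ge c\Lambda^8$. It is below half its mean with probability at most $e^{-c\Lambda^8}$. When $\sum_i x_i=m$ the sum is $m$-Lipschitz in $t$, so a grid of mesh $1/m$ suffices.

The grid, the choice of $J$ and the conditioning cost a factor $m^C\le e^{C\Lambda}$ in total. This proves \eqref{eq:good}.

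Now assume \eqref{eq:good}. Let $\varphi$ be the characteristic function of $\sum_i x_i(\xi_i-y)$. This variable has variance
\[
v=\big(1+O(\Lambda^{-2})\big)\frac{my(1-y)}{w^2}\ \ge\ c\Lambda^7a^2 .
\]
The $i$th factor of $\varphi(t)$ has modulus at most $\exp(-y(1-y)(1-\cos tx_i))$. Hence $|\varphi(t)|\le e^{-c\Lambda^7}$ for $1/a\le|t|\le\pi$. For $|t|\le1/a$, comparing the factors one at a time with their Gaussian counterparts gives
\[
|\varphi(t)-e^{-vt^2/2}|\le Cav|t|^3e^{-vt^2/3}.
\]
Since $\sqrt v\le m\le e^\Lambda$, Fourier inversion yields $\Phi_X(y,j)=(1+O(\Lambda^{-7/2}))(2\pi v)^{-1/2}$. By Stirling's formula, $\Pr(\Bin(m,y)=j)=(1+O(1/j))(2\pi my(1-y))^{-1/2}$. The lemma follows.
\end{proof}

\subsection{Large components after regluing}

\begin{lem}\label{lem:exp}
Let $w\in(0,1]$, $u\in(0,\frac12]$ and $K,K'\ge1$. Construct $X_{uw}$ from $X=X_w$ by restoring each deleted edge independently with probability $1-u$. Let $Z$ be the number of vertices in components of $X_{uw}$ of size greater than $K$. Let $Z'$ be the number of vertices in components of $X$ of size greater than $K'$. Then, with $\lambda=u^2/(27K')$,
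\[
\log\EQ\big[e^{\lambda(Z-2Z'/u)}\mid X\big]\le\frac{m\,e^{-\lambda K}}{u\lambda}.
\]
\end{lem}

\begin{proof}
The forest $X_{uw}$ induces a partition of $[J]$. By \eqref{eq:glue}, given $X$ it equals $\mathcal B$ with probability
\[
\frac1u\prod_{B\in\mathcal B}W(B),\qquad\text{where}\quad W(B)=u\Big(\frac{(1-u)x(B)}m\Big)^{|B|-1}.
\]
Fix $A\subseteq[J]$ with $x(A)=z\ge1$, and put $\eta=(1-u)z/m$. A tree on $A$ has $\binom{|A|-1}{r-1}$ partitions into $r$ subtrees. Applying \eqref{eq:glue} to the components in $A$ alone, we see that the sum of $\prod_BW(B)$ over the partitions of $A$ into $r$ classes is
\[
\binom{|A|-1}{r-1}u^r\eta^{|A|-r}\le\frac{(zu/\eta)^r}{r!}\,\eta^{|A|}\le\frac{m^r}{r!}\,\eta^{|A|}.
\]
If the complement of $A$ is not empty, the same formula shows that the sum over all its partitions is $u(1-\eta)^{J-|A|-1}$. Whether or not it is empty, that sum is at most $(1-\eta)^{J-|A|}$. On $\{Z=z\}$ there are at most $z/K$ large components, so
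\[
\bQ(Z=z\mid X)\le\frac1u\,\Phi_X(\eta,z)\sum_{1\le r\le z/K}\frac{m^r}{r!}.
\]

Suppose that $z\ge2Z'/u$, and let the $\xi_i$ have mean $\eta$. The sum $\sum_{i:x_i\le K'}x_i\xi_i$ has mean at most $(1-u)z$ and variance at most $K'z$. It must exceed its mean by at least $uz/2$ if the full sum equals $z$. Bernstein's inequality gives $\Phi_X(\eta,z)\le e^{-u^2z/(9K')}=e^{-3\lambda z}$.

Put $\epsilon=e^{-\lambda K}$. Since $e^{-\lambda z}\le\epsilon^r$ for $r\le z/K$, we obtain
\[
\EQ\big[e^{\lambda(Z-2Z'/u)}\mid X\big]\le1+\frac{e^{m\epsilon}-1}u\sum_{z\ge1}e^{-\lambda z}\le1+\frac{e^{m\epsilon}-1}{u\lambda}\le e^{m\epsilon/(u\lambda)}.
\]
The last step is Bernoulli's inequality, as $u\lambda\le1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:ent}}
\label{sec:proof}

\subsection{Strategy of the proof}

For an exchangeable tree $T$ on $m$ vertices, let $\Pi_v$ be the partition of the vertices other than $v$ into the components of $T-v$. Define
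\[
H=\cH(T),\qquad S=\sum_v\cH(\Pi_v),\qquad D=\sum_v\cH(T\mid T-v).
\]
Thus $S$ measures what the first cut passes on to the cut tree, and $D$ measures what it leaves in the traces. These quantities and $D'$ vanish when $m\le2$.

Now prune an exchangeable tree on $[n]$, and put $H_0=\cH(T)$. The \emph{history} at time $s$ is the list of the vertices removed so far, together with the partition into blocks after each removal. Given the history, the tree induced on each block is exchangeable under $\bP$, since a permutation of that block leaves the history unchanged. Under $\bQ$ these trees are independent and uniform, since they and the past traces can be chosen freely.

For a functional $F$ of an exchangeable law, such as $H$, $S$, $D$, $D'$ or the size $m$, evaluate $F$ at the conditional law of each block at time $s$. Let $\langle F\rangle_s$ be the $\bP$-expectation of the sum of these values. Set
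\[
\sigma=\int_0^\infty\langle S\rangle_s\,ds,\qquad\delta=\int_0^\infty\langle D\rangle_s\,ds .
\]

\begin{lem}\label{lem:balance}
We have $\cH(\cC)\le\sigma$, $\ \sigma+\delta\le H_0$, and $\langle H\rangle_s\le H_0$ for all $s$.
\end{lem}

\begin{proof}
The last claim follows from the chain rule and (E2). Let $\cG_i$ be the history and $F_i$ the remaining forest after $i$ removals, and define $\langle\cdot\rangle^{(i)}$ accordingly. The jump times are independent of the tree and of the removal order, and stage $i$ lasts $1/(n-i)$ on average.

The next vertex removed is uniform, so $\cH(\cG_{i+1}\mid\cG_i)=\langle S\rangle^{(i)}/(n-i)$. Summing gives $\sigma=\cH(\cG_n)\ge\cH(\cC)$. Also,
\[
\cH(F_i,\cG_i)-\cH(F_{i+1},\cG_{i+1})=\cH(F_i\mid F_{i+1},\cG_{i+1})\ge\frac{\langle D\rangle^{(i)}}{n-i},
\]
where we use (E2) to drop the conditioning on the trees in the blocks that are not cut. Summing gives $H_0-\sigma\ge\delta$.
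\end{proof}

Throughout this section, $M$ is a power of $8$ larger than a universal constant, and
\[
\ell=\log M .
\]
Our aim is the bound
\begin{equation}\label{eq:goal}
\sigma\le\frac C\ell\,H_0+\ell^C\big(\delta+nM^{-2/3}\big).
\end{equation}

\noindent\textbf{An overview.} We sort the cuts by the size $k$ of the piece that they detach. Scale $k$ contributes at most about $\sqrt k\,H$ to $S$ (Proposition~\ref{prop:small}). Blocks at time $s$ should have size about $s^{-2}$. So this bound suffices for $k\ll s^{-2}$, but for $k\approx s^{-2}$ it gives about $H_0$ on every dyadic time interval.

At that scale we gain a small factor by deleting many more edges and regluing the pieces uniformly. By Lemma~\ref{lem:llt} the result has nearly the cuts of a Cayley tree, and the error made by regluing is controlled by the traces (Proposition~\ref{prop:large}). A second regluing argument controls the blocks that are much larger than $s^{-2}$ (Proposition~\ref{prop:over}).

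In Sections~\ref{sec:hub} to~\ref{sec:over}, $T$ is an arbitrary exchangeable tree on $[m]$.

\subsection{From edges to vertices}
\label{sec:hub}

\begin{prop}\label{prop:hub}
We have $D'\le C\ell\,(D+m/M)$.
\end{prop}

\begin{proof}
Here the \emph{trace} of $v$ in a component $A$ of $T-v$ is its neighbour in $A$.

\smallskip
\noindent\textbf{Step 1: large degrees.} Let $e_d=\EP\sum_v\deg(v)\one_{\{\deg(v)\ge d\}}$, and let $U$ be the set of vertices of degree at least $d-1$. Given $T-v$, the traces of $v$ are independent and uniform under $\bQ$. Apply (E3) to the number of them that have degree at least $d-1$ in $T-v$, and sum over $v$. This gives
\[
e_d\le D+2\,\EP\sum_{(v,A)}\frac{|U\cap A|}{|A|},
\]
where $A$ ranges over the components of $T-v$.

Root $T$ at a centroid. The fewer than $m$ components $A$ that contain the root have size at least $m/2$, so they contribute at most $2|U|$ to the sum. The others are subtrees of descendants. At most $|U|/x$ of these have $|U\cap A|/|A|>x$, because the maximal ones are disjoint and contain the roots of all the others. So they contribute at most
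\[
\int_0^1\min(m,|U|/x)\,dx\le\ell|U|+m/M.
\]
Since $\EP|U|\le e_{d-1}/(d-1)$, we get $e_d\le D+\frac12e_{d-1}+2m/M$ whenever $d-1\ge5\ell$. Starting from the bound $e_d\le2m$ and iterating up to $\Delta=\lceil8\ell\rceil$ gives $e_\Delta\le2D+6m/M$.

\smallskip
\noindent\textbf{Step 2: comparison.} Given $T-e$, the two endpoints of $e$ are independent under $\bQ$. By (E2), their joint relative entropy is at most the sum of the relative entropies of each given the other. Hence $D'$ is at most the expected sum, over the pairs $(v,A)$, of the relative entropy of the trace in $A$ given $T-v$ and the other traces of $v$.

For a fixed value of $T-v$, each such term is at most the joint relative entropy of all the traces of $v$. It is also at most $\log|A|$. Use the first bound if $\deg(v)<\Delta$ or if $A$ is one of the two largest components, and the second otherwise. Then
\[
D'\le\Delta D+\ell e_\Delta+\EP\sum\nolimits^*\log|A|\,\one_{\{|A|>M\}},
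\]
where $\sum^*$ is over the pairs in which $A$ is not one of the two largest components.

At most $m/j$ of these pairs have $|A|\ge j$. Indeed, the vertices with at least $j$ descendants form a rooted subtree with at most $m/j$ leaves, and a vertex that occurs in $q\ge1$ such pairs has at least $q+1$ children in this subtree. Summing over $j=M,2M,4M,\dots$ bounds $\sum^*$ by $C\ell m/M$.
\end{proof}

\subsection{Reduction to subtree sizes}

Root $T$ at a uniform vertex, and let $T_v$ be the subtree of descendants of $v$. Let $\alpha_j$ and $\beta_j$ be the expected numbers of vertices with $|T_v|=j$ under $\bP$ and $\bQ$ respectively. Then $\alpha_m=\beta_m=1$. For $j<m$,
\begin{equation}\label{eq:alpha}
\alpha_j=\Big(1-\frac jm\Big)\EP\#\{(e,A):A\text{ is a component of }T-e,\ |A|=j\},
\end{equation}
and the same holds for $\beta_j$ under $\bQ$. By \eqref{eq:glue} with $w=1$,
\begin{equation}\label{eq:beta}
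\beta_j=\frac mj\Pr(\Bin(m,j/m)=j),
\end{equation}
which is of order $mj^{-3/2}$ for $j\le m/2$. From now on $k$ ranges over $1,2,4,\dots$, and
\[
I_k=[k,2k)\cap[1,m/2],\qquad h_k=\sum_{j\in I_k}\big(\sqrt{\alpha_j}-\sqrt{\beta_j}\big)^2 .
\]

\begin{prop}\label{prop:sizes}
We have $S\le D'+C\sum_k\log(2k)\,h_k$.
\end{prop}

\begin{proof}
Let $V$ be a uniform vertex, and let $\lambda_v$ be the multiset of the sizes of the subtrees of the children of $v$. By exchangeability, $\cH(\Pi_v)$ equals the relative entropy of the multiset of component sizes of $T-V$. This multiset is a function of $\lambda_V$. Let $p_j$ and $q_j$ be the laws of $\lambda_V$ given $|T_V|=j$ under $\bP$ and $\bQ$, and write $\KL$ for the relative entropy of two laws. Then
\[
S\le m\,\cH(\lambda_V)=\sum_j\beta_j\,\phi(\alpha_j/\beta_j)+\sum_j\alpha_j\KL(p_j\|q_j).
\]

Reveal the rooted tree in breadth-first order, disclosing at each vertex its children and the vertex sets of their subtrees. Under $\bQ$, given the past, $\lambda_v$ has law $q_{|T_v|}$. By the chain rule and the convexity of $\KL$, the second sum is at most $H$, and $H\le D'$ by Lemma~\ref{lem:cgm}.

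For $j\le m/2$, \eqref{eq:alpha} gives $\alpha_{m-j}/\beta_{m-j}=\alpha_j/\beta_j$ and $\beta_{m-j}\le\beta_j$. So the first sum is at most twice its part over $j\le m/2$. Subtrees of equal size are disjoint, so $\alpha_j\le m/j$ and $\alpha_j/\beta_j\le C\sqrt j$. We conclude by \eqref{eq:phi}.
\end{proof}

\subsection{Cuts that detach a small piece}

\begin{prop}\label{prop:small}
For $k\le M$ we have $h_k\le C\ell\sqrt k\,H+m/M$.
\end{prop}

\begin{proof}
We may assume that $m\ge2k$. Order the children of each vertex at random, list the vertices in depth-first order, and rotate the list by a uniform cyclic shift. Call the result $v_1,\dots,v_m$, and let $\chi_i$ be the number of children of $v_i$. Each $T_{v_i}$ occupies a cyclic interval starting at $i$. This interval ends when the partial sums of $\chi_i-1,\chi_{i+1}-1,\dots$ first reach $-1$.

For $j\in I_k$ let $\mu(j)=\#\{i\le2k:|T_{v_i}|=j\}$. Then $\EP\mu=\frac{2k}m\alpha$ and $\EQ\mu=\frac{2k}m\beta$ on $I_k$.

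\smallskip
\noindent\textbf{Step 1: $\cH(\mu)\le CkH/m$.} This is a subadditivity inequality of the kind studied in \cite{CLL}. It is trivial for $m<8k$. Otherwise, take $\lfloor m/(4k)\rfloor$ disjoint intervals $W$ of length $4k$ in $[m]$. The measure $\mu$ is a function of $\chi_1,\dots,\chi_{4k}$. By rotation invariance, it suffices to prove that $\sum_W\cH((\chi_i)_{i\in W})\le5H$.

Let $\zeta_1,\dots,\zeta_{m-1}$ be a uniform ordering of the multiset that contains $\chi_i$ copies of each $i$. By the cycle lemma, $\chi$ is multinomial under $\bQ$, so the $\zeta_a$ are then independent and uniform on $[m]$. Let $\zeta^W_a=\zeta_a$ if $\zeta_a\in W$, and $\zeta^W_a=*$ otherwise.

Consider a single variable with law $p$, and let $u$ be the uniform law. The relative entropy of its image under this map is
\[
\sum_{x\in W}u(x)\,\phi\Big(\frac{p(x)}{u(x)}\Big)+u(W^c)\,\phi\Big(\frac{p(W^c)}{u(W^c)}\Big).
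\]
Put $\epsilon=p(W)-u(W)$. By \eqref{eq:phi} and Jensen's inequality, the sum over $W$ is at least $\epsilon^2/2$. As $u(W^c)\ge\frac12$, the last term is at most $2\epsilon^2$. So these entropies add up over $W$ to at most $5\KL(p\|u)$. The chain rule and (E2) now give
\[
\sum_W\cH(\zeta^W)\le\sum_a\sum_W\cH(\zeta^W_a\mid\zeta_1,\dots,\zeta_{a-1})\le5\,\cH(\zeta)\le5H .
\]
This suffices, since $\zeta^W$ determines $(\chi_i)_{i\in W}$.

\smallskip
\noindent\textbf{Step 2: truncation.} Every vertex counted by $\mu$ is an ancestor of $v_k$ or of $v_{2k}$. If $|\mu|>2h$ for an integer $h$, then one of these vertices has a subtree of size less than $2k$ and height at least $h$. Under $\bQ$, each $T_{v_i}$ is a uniform rooted tree given its size. By \eqref{eq:height},
\[
\bQ(|\mu|>2h)\le4k^2e^{-h^2/(4k)}.
\]
So $Z=|\mu|\one_{\{|\mu|>\ell\sqrt k\}}$ satisfies $\EQ e^{Z/\sqrt k}\le1+Ck^3e^{-c\ell^2}\le1+M^{-2}$. By (E3), $\EP Z\le\sqrt k(\cH(\mu)+M^{-2})$ and $\EQ Z\le\sqrt kM^{-2}$. Applying (E4) to $\mu\one_{\{|\mu|\le\ell\sqrt k\}}$ and using subadditivity, we find
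\[
\frac{2k}m\,h_k=\sh(\EP\mu,\EQ\mu)\le\ell\sqrt k\,\cH(\mu)+\EP Z+\EQ Z .
\]
Step 1 completes the proof.
\end{proof}

\subsection{Macroscopic cuts}

\begin{prop}\label{prop:large}
If $m\le M$, then $\sum_kh_k\le C\ell^{-5}\sqrt m\,H+\ell^C(D'+m/M)$.
\end{prop}

\begin{proof}
Set
\[
R=\ell^{12},\qquad\Lambda=\ell^{35},\qquad\theta=\ell^5/\sqrt m .
\]
If $m<\Lambda^{13}$, then (E4) gives $\sum_kh_k\le mH\le\Lambda^{13}D'$. So assume that $m\ge\Lambda^{13}$. Proposition~\ref{prop:small} handles the scales $k\le m/R$. It remains to bound $\sh(\alpha,\beta)$, where in this proof all measures are restricted to $I=[m/R,m/2]$.

Let $w=\Lambda^6/\sqrt m$ and $X=X_w$. For $j\in I$ and $y=j/m$, let $\mu(j)$ be $(1-y)/w$ times the number of pairs $(e,A)$ in \eqref{eq:alpha} for which $e$ is deleted in $X$. Then $\EP\mu=\alpha$ and $\EQ\mu=\beta$. By \eqref{eq:glue},
\[
g(j):=\EQ[\mu(j)\mid X]=\frac{\Phi_X(y,j)}{wy}.
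\]
Let $\cA$ be the event that $|g(j)/\beta_j-1|\le1/\Lambda$ for all $j\in I$. By Lemma~\ref{lem:llt} and \eqref{eq:beta}, $\bQ(\cA^c)\le e^{-5\Lambda}$.

\smallskip
\noindent\textbf{Step 1: truncation.} Let $Y$ be the number of edges of $T$ with at least $m/R$ vertices on each side. These edges lie on at most $R$ paths from the root, so $Y$ is at most $R$ times the height. Given $T$, the variable $w|\mu|$ is dominated by $\Bin(Y,w)$. Since $2\theta\le w$, \eqref{eq:height} gives
\[
\EQ e^{2\theta|\mu|}\le\EQ e^{4\theta Y}\le m^2e^{8\theta^2R^2m}\le e^\Lambda .
\]
It follows that $|\beta|\le\Lambda/(2\theta)$, and that $\cE=\cA^c\cup\{|\mu|>3\Lambda/\theta\}$ has $\bQ(\cE)\le2e^{-5\Lambda}$. Define
\[
\tilde g=g\one_{\cA}+\beta\one_{\cA^c},\qquad\tilde\mu=\mu\one_{\cE^c}+\tilde g-\EQ[\mu\one_{\cE^c}\mid X].
\]
Then $\tilde\mu$ is a nonnegative measure, $|\tilde\mu|\le4\Lambda/\theta$ and $\EQ[\tilde\mu\mid X]=\tilde g$. Moreover,
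\[
\|\mu-\tilde\mu\|_1\le|\mu|\one_{\cE}+\EQ\big[|\mu|\one_{\cE}\mid X\big]+|\beta|\one_{\cA^c}.
\]
Each of the three terms $Z$ on the right satisfies $\EQ e^{\theta Z}\le1+e^{-\Lambda}$. This follows from the Cauchy--Schwarz inequality for the first, from Jensen's inequality for the second, and directly for the third. By (E3),
\begin{equation}\label{eq:trunc}
\sh(\alpha,\EP\tilde\mu)\le\frac3\theta(H+e^{-\Lambda}),\qquad\sh(\EQ\tilde g,\beta)\le\frac3\theta e^{-\Lambda}.
\end{equation}

\noindent\textbf{Step 2: regluing.} By (E4) and Lemma~\ref{lem:cgm},
\begin{equation}\label{eq:reglue}
\sh(\EP\tilde\mu,\EP\tilde g)\le\frac{4\Lambda}\theta\,\cH(T\mid X)\le\frac{4\Lambda w}\theta\,D'\le4\Lambda^7D' .
\end{equation}
We always have $|\tilde g(j)-\beta_j|\le\beta_j/\Lambda$. Pinsker's inequality therefore gives $|\EP\tilde g(j)-\EQ\tilde g(j)|\le\beta_j\sqrt{2H}/\Lambda$, and so
\begin{equation}\label{eq:pinsker}
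\sh(\EP\tilde g,\EQ\tilde g)\le\frac{4|\beta|H}{\Lambda^2}\le\frac H\theta .
\end{equation}
Combine \eqref{eq:trunc}, \eqref{eq:reglue} and \eqref{eq:pinsker} by the triangle inequality for $\sqrt{\sh}$.
\end{proof}

\subsection{Blocks that stay large}
\label{sec:over}

\begin{prop}\label{prop:over}
Let $1/M\le p\le\frac12$, and let $Z$ be the number of vertices in components of $X_p$ of size greater than $\ell^3/p^2$. Then
\[
p^2\,\EP Z\le C\ell^{-12}H+\ell^C(pD'+m/M).
\]
\end{prop}

\begin{proof}
For $q\in[1/M,\frac12]$, let $Z'_q$ be the number of vertices in components of $X_q$ of size greater than $\ell^{3/2}/q^2$. Note that $\exp(-\ell^{3/2}/27)$ decays faster than any power of $M$. Apply Lemma~\ref{lem:exp} with $w=1$, $u=q$, $K'=1$ and $K=\ell^{3/2}/q^2$, so that $Z'=0$. By (E3),
\begin{equation}\label{eq:crude}
q^2\,\EP Z'_q\le27(H+m/M).
\end{equation}
Put $L=\ell^{12}$. If $Lp>\frac12$, then $H\le D'\le2LpD'$, and \eqref{eq:crude} with $q=p$ suffices.

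Otherwise apply Lemma~\ref{lem:exp} with $w=Lp$, $u=1/L$, $K'=\ell^{3/2}/w^2$ and $K=\ell^3/p^2$. Then $\lambda=p^2/(27\ell^{3/2})$ and $\lambda K=\ell^{3/2}/27$. By (E3) and Lemma~\ref{lem:cgm},
\[
\lambda\,\EP[Z-2LZ'_w]\le wD'+m/M .
\]
Thus $p^2\EP Z\le\frac2Lw^2\EP Z'_w+27\ell^{3/2}(LpD'+m/M)$. We conclude by \eqref{eq:crude} with $q=w$.
\end{proof}

\subsection{Summing over time}

We return to the pruning of a tree on $[n]$ and prove \eqref{eq:goal}. Write $\cR$ for any quantity bounded by $\ell^C(\delta+n/M)$. Since $\langle m\rangle_s=ne^{-s}$, Proposition~\ref{prop:hub} shows that $\ell^C\int_0^\infty\langle D'+m/M\rangle_s\,ds$ is such a quantity. Put $s_0=M^{-1/3}$.

\medskip
\noindent\textbf{Step 1: a bound for arbitrary blocks.} In a tree with $m$ vertices, let $V_k$ be the number of vertices whose removal leaves at least two components of size at least $k$. The edges with at least $k$ vertices on each side form a subtree with at most $m/k$ leaves, and its other vertices are counted by $V_k$. Hence
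\[
h_k\le\alpha(I_k)+\beta(I_k)\le\EP V_k+Cm/\sqrt k .
\]

At a time $t$, choose a family of blocks as a function of the history, and let $O$ be its total size. Within these blocks, at most $O/k$ later removals create two or more blocks of size at least $k$. Each vertex is removed at rate $1$. So the time integral of the sum of $V_k$ over the descendants of the family has expectation at most $\EP O/k$.

Let $u\in[s_0,1]$ and $k_0=\ell^{-8}u^{-2}$. In Proposition~\ref{prop:sizes}, use Proposition~\ref{prop:small} for $k\le k_0$ and the preceding bound for $k>k_0$. Since $\langle H\rangle_s\le H_0$, the contribution of the family and its descendants to $\int_t^{t+u}\langle S\rangle_s\,ds$ is at most
\begin{equation}\label{eq:any}
C\ell^2\sqrt{k_0}\,uH_0+C\,\EP O\sum_{k>k_0}\log(2k)\Big(\frac1k+\frac u{\sqrt k}\Big)+\cR
\ \le\ C\ell^{-2}H_0+C\ell^9u^2\,\EP O+\cR .
\end{equation}
We can also use the preceding bound for every $k$. As vertices have mean lifetime $1$, the contribution of the family to $\int_t^\infty\langle S\rangle_s\,ds$ is at most
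\begin{equation}\label{eq:tail}
C\,\EP O+\cR .
\end{equation}

\noindent\textbf{Step 2: large blocks.} For $t\in\{s_0,2s_0,4s_0,\dots,1\}$, call a block at time $t$ \emph{large} if its size exceeds $9\ell^3/t^2$. Let $O_t$ be the total size of the large blocks.

Fix $s\in[t/4,t/2]$, and root each block at time $s$. Each remaining vertex is removed before time $t$ with probability at least $p=t/3$, and its removal destroys the edge to its parent. So we can couple the pruning with a copy of $X_p$ in each block, in such a way that the blocks at time $t$ lie within components of these forests. Apply Proposition~\ref{prop:over} in each block and average over $s$. This gives
\begin{equation}\label{eq:O}
t^2\,\EP O_t\le C\ell^{-12}H_0+\cR .
\end{equation}

\noindent\textbf{Step 3: the sum.} By \eqref{eq:any} with $O=n$, the interval $[0,s_0]$ contributes at most $C\ell^{-2}H_0+C\ell^9nM^{-2/3}+\cR$ to $\sigma$.

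Consider a dyadic interval $[t,2t]\subseteq[s_0,1]$. By \eqref{eq:any} and \eqref{eq:O}, the blocks that are large at time $t$ and their descendants contribute at most $C\ell^{-2}H_0+\cR$. All other blocks have size at most $9\ell^3/t^2\le M$. For them, Propositions~\ref{prop:sizes} and~\ref{prop:large} give
\[
S\le C\ell^{-5/2}H/t+\ell^C(D'+m/M),
\]
so they also contribute at most $C\ell^{-2}H_0+\cR$.

On $[1,\infty)$, the blocks that are large at time $1$ and their descendants contribute at most $C\ell^{-12}H_0+\cR$, by \eqref{eq:tail} and \eqref{eq:O}. The other blocks satisfy $S\le mH\le9\ell^3D'$ and contribute $\cR$.

There are at most $\ell$ intervals, so \eqref{eq:goal} follows.

\begin{proof}[Proof of Theorem~\ref{thm:ent}]
For large $M$, \eqref{eq:goal} gives $\sigma\le\frac12H_0+\ell^C\delta+nM^{-1/2}$. By Lemma~\ref{lem:balance}, $\delta\le H_0-\sigma\le H_0-\cH(\cC)$. Writing $H_0=\sigma+(H_0-\sigma)$, we obtain
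\[
\tfrac12H_0\le(1+\ell^C)\big(H_0-\cH(\cC)\big)+nM^{-1/2}.
\]
Choose the smallest admissible $M$ with $nM^{-1/2}\le H_0/4$. Then $\ell\le C\log(e+n/H_0)$, and the theorem follows.
\end{proof}

\section{Iterating the transform}
\label{sec:iter}

We need one exact property of degrees. The number of children of $v$ in $\Cut(t)$ equals the number of its neighbours in $t$ that are removed after it. So if $v$ has degree $d$ in $t$,
\begin{equation}\label{eq:deg}
\text{the number of children of $v$ in $\Cut(t)$ is uniform on }\{0,\dots,d\}.
\end{equation}

\subsection{Global attraction: Proof of Theorem~\ref{thm:global}}

Put $H_N=\cH(T_N)$, where $T_N$ is regarded as unrooted. The tree $t$ has at most $n\prod_vd_v!$ automorphisms, so
\[
H_0=\log\frac{n^{n-2}\,|\mathrm{Aut}(t)|}{n!}\le n+\sum_vd_v\log d_v .
\]
Each $T_N$ is exchangeable, and forgetting the root does not increase the entropy. While $H_N>0$, set $a_N=1+\log((n+H_0)/H_N)$. Then $a_N\ge1$ and $\log(e+n/H_N)\le2a_N$. Theorem~\ref{thm:ent} gives $a_{N+1}\ge a_N+ca_N^{-\kappa}$, and hence $a_N^{\kappa+1}\ge cN$. This proves (i).

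Since $\sum_vd_v\log d_v\le2n\log n$, part (ii) follows from Pinsker's inequality and the convergence of rescaled Cayley trees to the Brownian CRT \cite{Al}.

For (iii), let $\Delta_N$ be the degree in $\Cut^N(t)$ of the centre of the star. By \eqref{eq:deg}, its number of children can be written as $\lfloor U_N(\Delta_{N-1}+1)\rfloor$, where the $U_N$ are independent and uniform on $[0,1]$. Thus
\[
\Delta_N\ge(n-1)U_1\cdots U_N-N.
\]
If $N\le(1-\epsilon)\log n$, the law of large numbers gives $\Delta_N\ge n^{\epsilon/2}$ with probability tending to $1$. In a Cayley tree, all degrees are at most $\log n$ with probability tending to $1$. This proves the first claim.

If $1\le N\le(\frac12-\epsilon)\log n$, then similarly $\Delta_{N-1}\ge n^{(1+\epsilon)/2}$ with probability tending to $1$. The neighbours of the centre that are removed before it at step $N$ all become its ancestors, and their number is uniform on $\{0,\dots,\Delta_{N-1}\}$. This proves the second claim. \qed

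\subsection{Local attraction: Proof of Theorem~\ref{thm:local}}

In this proof the constants may depend on $r$ and $\tau$.

\medskip
\noindent\textbf{Step 1: moderate degrees.} Extend $f$ to all graphs on $[n]$, taking as the ball around $v$ the union of the paths of length at most $r$ from $v$. Changing one edge changes $nf$ by at most $C$. Indeed, a vertex whose status changes is joined to an endpoint of that edge by a path of length less than $r$ whose vertices have degree at most $|\tau|$.

Pemantle and Peres \cite[Theorem 1.1]{PP} show that a $1$-Lipschitz function of the edge indicators of a uniform spanning tree on $n$ vertices exceeds its mean by $a$ with probability at most $e^{-a^2/(8n)}$. Hence $\EQ\exp(cn(f-\EQ f)^2)\le2$. By (E3) and Theorem~\ref{thm:global}(i), every tree $t$ on $[n]$ satisfies
\begin{equation}\label{eq:conc}
\E\big(f(\Cut^N(t))-\EQ f\big)^2\le\frac Cn\Big(1+e^{-cN^\gamma}\sum_vd_v^2\Big).
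\end{equation}

\noindent\textbf{Step 2: removing large degrees.} By \eqref{eq:deg}, one iteration turns a degree $d$ into a degree $d'$ with
\begin{equation}\label{eq:mom}
\E d'\le d/2+1,\qquad\E(d')^2\le d^2/2+4 .
\end{equation}
Let $T=\Cut^{q}(t)$ and $\Delta=2^q$. Iterate the second bound for the vertices with $d_v\le\Delta$, and the first for the others. This gives
\[
\E\sum_v\min\big(\deg_T(v)^2,\ \Delta\deg_T(v)\big)\le\sum_v(3d_v+8)\le14n .
\]
Delete all edges of $T$ at vertices of degree greater than $\Delta$. Choose one vertex in each resulting component, and join these vertices in a path. The new tree $T'$ has $\E\sum_v\deg_{T'}(v)^2\le Cn$, and by \eqref{eq:mom} so do all its iterated cut trees.

Iterate $\Cut$ on $T$ and $T'$ with the same removal times. Let $U_i$ be the set of vertices whose neighbourhoods in the two trees differ after $i$ steps. Then $\E|U_0|\le C2^{-q}n$.

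\medskip
\noindent\textbf{Step 3: continuity.} We claim that for each fixed $i$, $\E|U_i|/n\to0$ as $q\to\infty$, uniformly in $t$ and $n$. Assume this for $i$, and consider the pruning of $t'=\Cut^i(T')$. If the block $B_v$ avoids $U_i$, it is also the block of $v$ in the other tree, with the same edges and the same adjacent vertices. Then $v\notin U_{i+1}$.

Add to $U_i$ the branch points of the subtree of $t'$ that it spans. The resulting set $\bar U$ has size at most $2|U_i|$, and each component of $t'-\bar U$ has at most two neighbours in $\bar U$. Let $v$ be at distance more than $h$ from $\bar U$. For $B_v$ to meet $U_i$, the vertex $v$ must be the first removed on its path to one of these two neighbours. This has probability at most $2/h$. Therefore
\[
\E|U_{i+1}|\le\E\#\{v:\operatorname{dist}_{t'}(v,\bar U)\le h\}+2n/h .
\]
A set $A$ has at most $(|A|\sum_v\deg_{t'}(v)^2)^{1/2}$ neighbours. Applying this $h$ times, with the Cauchy--Schwarz inequality, shows that the first term divided by $n$ tends to $0$ uniformly as $q\to\infty$. Since $h$ is arbitrary, the claim follows.

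After $i$ steps the two trees differ in at most $2|U_i|$ edges. Applying \eqref{eq:conc} conditionally on $T'$, we get
\[
\E\big|f(\Cut^{q+i}(t))-\EQ f\big|\le C\,\E|U_i|/n+C\big(1/n+e^{-ci^\gamma}\big)^{1/2}.
\]
By \cite{Gr}, $\EQ f\to f_\infty$ as $n\to\infty$. Choosing $i$, then $q$, then $n_0$ gives \eqref{eq:local} for $N_0=q+i$. The bound is uniform in $t$, so the Markov property extends it to all $N\ge N_0$.

\medskip
\noindent\textbf{Step 4: infinite trees.} Let $\mathsf T$ have its law in $\mathcal L$, and let it be the local limit of finite random trees $T^{(n)}$. Their sizes tend to infinity in probability. The neighbours of $v$ in $\Cut(\mathsf T)$ are determined by the finite block $B_v$, the vertices adjacent to it, and their removal times. So each ball around the base point of $\Cut(\mathsf T)$ is determined by a ball of $\mathsf T$ of almost surely finite radius, together with the removal times in it.

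It follows that $\Cut(T^{(n)})\to\Cut(\mathsf T)$ locally. Thus $\Cut$ preserves $\mathcal L$, and $\Cut^N(T^{(n)})\to\Cut^N(\mathsf T)$ for every $N$. Letting $n\to\infty$ in \eqref{eq:local} shows that $\Cut^N(\mathsf T)\to\mathsf G$ in law as $N\to\infty$. The law of $\mathsf G$ is fixed because that of the Cayley tree is, and the convergence excludes any other fixed point. \qed

\end{document}
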